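\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\gp}{\ensuremath{(\star)}}
\newcommand{\wgp}{\ensuremath{(\star_{\mathrm w})}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The Hurewicz property and groupable covers]{The Hurewicz property and groupable covers in arbitrary spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

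\begin{abstract}
Tsaban proved that a set of reals is Hurewicz exactly when each of its large
open covers has a groupable subcover, and Zdomskyy extended this to regular
spaces. We give a version with no hypothesis on the space: $X$ is Hurewicz if,
and only if, each large open cover of $X\x[0,1]$ has a groupable subcover.
We show in ZFC that the factor $[0,1]$ is needed even for second countable
Hausdorff spaces. Whether it is needed for submetrizable spaces is independent
of ZFC.

The same proof characterizes the Scheepers property by weakly groupable covers.
Here, if $\covM=\fc$, the factor is needed already for sets of reals. This gives
a consistent negative answer to a problem of Tsaban.
\end{abstract}

\maketitle

\section{Introduction}

A topological space $X$ is \emph{Hurewicz} \cite{Hur} if:
\begin{quote}
Given open covers $\cU_0,\cU_1,\dots$ of $X$, one can choose finite
$\cF_n\sbst\cU_n$ so that each point of $X$ lies in $\bigcup\cF_n$ for almost all $n$.
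\end{quote}
(``Almost all'' means all but finitely many.) With ``infinitely many'' in place
of ``almost all'' we obtain the \emph{Menger} property. The intermediate
\emph{Scheepers} property $\mathsf{U}_{\mathrm{fin}}(\mathcal O,\Omega)$ asks
that each finite subset of $X$ be contained in $\bigcup\cF_n$ for infinitely many $n$.

A cover is \emph{large} if every point lies in infinitely many of its members.
It is \emph{groupable} \cite{KS} if it is the union of pairwise disjoint finite
families $\cP_0,\cP_1,\dots$ such that every point lies in $\bigcup\cP_n$ for
almost all $n$. Building on work of Ko\v{c}inac and Scheepers \cite{KS}, Tsaban
\cite{Ts} proved that a separable zero-dimensional metrizable space is Hurewicz
if, and only if, it has the following property.
\begin{quote}
\gp\quad Every large open cover has a groupable subcover.
\end{quote}

The scope of this theorem was later bounded from both sides. Zdomskyy
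\cite[Theorem 2]{Zd} proved it for paracompact Lindel\"of spaces. Since \gp{}
implies the Lindel\"of property, this includes all regular spaces. On the other
hand, Tsaban and Zdomskyy \cite{TZ} found a hereditarily Lindel\"of $T_1$ space
that satisfies \gp{} and is not Menger. In their space any two nonempty open
sets meet. These results leave two questions. Does the theorem hold for
Hausdorff spaces? Is there a form of it that holds for all spaces?

We answer both. The general form (Theorem~\ref{main}) is:
\begin{quote}
An arbitrary topological space $X$ is Hurewicz if, and only if, $X\x[0,1]$ satisfies \gp.
\end{quote}
The compact Hausdorff spaces that can replace $[0,1]$ here are precisely the
non-scattered ones. The answer to the first question is negative: There is, in
ZFC, a second countable semiregular Hausdorff space that satisfies \gp{} and is
not even Menger (Theorem~\ref{hausdorff}). For submetrizable spaces, the
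equivalence of \gp{} and the Hurewicz property is independent of ZFC
(Theorem~\ref{submet}).

The Scheepers property has a corresponding notion of grouping \cite{BKS}. A
cover is \emph{weakly groupable} if it is the union of pairwise disjoint finite
families $\cP_0,\cP_1,\dots$ such that every finite set of points is contained in
$\bigcup\cP_n$ for infinitely many $n$. Consider the following
property.\footnote{It is customary to ask for just one $n$. This does not change
\wgp. A large cover either contains infinitely many pairwise disjoint finite
subcovers, or has no finite subcover once finitely many members are removed. In
the second case, ``one $n$'' implies ``infinitely many $n$''.}
\begin{quote}
\wgp\quad Every large open cover has a weakly groupable subcover.
\end{quote}
Tsaban asked whether \wgp{} characterizes the Scheepers property for sets of
reals (see \cite[\S10]{TsMil} and \cite[\S7]{TsOP}). We prove that an arbitrary
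space $X$ is Scheepers exactly when $X\x[0,1]$ satisfies \wgp, and that the
question as posed has a negative answer if $\covM=\fc$, in particular under the
Continuum Hypothesis (Theorem~\ref{scheepers}). The answer is positive under
near coherence of filters, so the question is independent of ZFC.

All spaces are nonempty, and no separation axiom is assumed unless it is stated.
We refer to \cite{Blass} for cardinal characteristics and to \cite{Kechris} for
descriptive set theory.

\section{Covers, sequences, and slaloms}

An \emph{interval partition} consists of the intervals $[a_j,a_{j+1})$
determined by natural numbers $0=a_0<a_1<\cdots$. It is a \emph{slalom} for a
family $Y\sbst P(\N)$ if each member of $Y$ meets almost all of the intervals.
It is a \emph{weak slalom} for $Y$ if, for each finite $Z\sbst Y$, infinitely
many of the intervals meet all members of $Z$. Both properties persist when the
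partition is coarsened or the members of $Y$ are enlarged. A family is
\emph{centered} if all its finite subfamilies have infinite intersection.

\begin{lem}\label{slaloms}
\mbox{}
\begin{enumerate}
\item Let $E_j\sbst\N$ be nonempty finite sets with $\min E_j\to\infty$. If each
member of $Y$ meets almost all $E_j$, then $Y$ has a slalom. If for each finite
$Z\sbst Y$ there are infinitely many $j$ such that $E_j$ meets all members of
$Z$, then $Y$ has a weak slalom.
\item A countable union of families with slaloms has a slalom. In particular,
so does every countable family of infinite sets.
\item If $Y$ has a slalom and $Y'$ has a weak slalom, then $Y\cup Y'$ has a weak slalom.
\item Every analytic centered family has a slalom.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For the first assertion, let each interval contain one of the sets $E_j$.
For the second, choose $a_{i+1}>a_i$ larger than $\max E_j$ for all $j$ with
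$\min E_j<a_i$. Each $E_j$ is contained in some $J_i=[a_i,a_{i+2})$. Thus, for
each finite $Z\sbst Y$, infinitely many $J_i$ meet all members of $Z$. If this
failed for $Z_0$ along the even $i$ and for $Z_1$ along the odd $i$, it would
fail for $Z_0\cup Z_1$. So one parity works for all $Z$. The intervals $J_i$ of
that parity, together with $[0,a_1)$ in the odd case, form a weak slalom.

(2) Let the $j$th interval contain an interval from each of the first $j$ slaloms.

(3) Coarsen the weak slalom so that each of its intervals contains an interval of the slalom.

(4) The family and the cofinite sets generate a proper analytic filter. This
filter has the Baire property, and so is meager by the zero-one law. By
Talagrand's theorem \cite{Tal}, a filter containing the cofinite sets is meager
if, and only if, it has a slalom.
\end{proof}

For a sequence $\cU=(U_n)_{n\in\N}$ of subsets of $X$, a point $x$, and a set $A\sbst X$, write
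\[
\cU(x)=\{n : x\in U_n\},\qquad \cU[A]=\{\cU(x) : x\in A\}.
\]
We call $\cU$ a \emph{large sequence} on $X$ if all $U_n$ are open and all
$\cU(x)$ are infinite. Repetitions are allowed. The next lemma says that they do
no harm. For \gp{} this is in effect \cite[Theorem 2]{Ts}, which is proved there
by transfinite induction.

\begin{lem}\label{sequences}
A space $X$ satisfies \gp{} (respectively, \wgp) if, and only if, it is
Lindel\"of and $\cU[X]$ has a slalom (respectively, a weak slalom) for each
large sequence $\cU$ on $X$.
\end{lem}

\begin{proof}
$(\Leftarrow)$ Given a large open cover, the intersections of $n$ distinct
members cover $X$, for each $n\ge1$. As $X$ is Lindel\"of, there is a countable
large subcover. Enumerate it injectively, and group it along a (weak) slalom.

$(\Rightarrow)$ If an open cover has no finite subcover, then its finite unions
form a large cover, and this has a countable subcover. Thus $X$ is Lindel\"of.

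Let $\cU$ be a large sequence, and let $V$ be the union of those $U_n$ for which
$\cU[U_n]$ has a slalom. Then $\cU[V]$ has a slalom. We may assume that
$C=X\sm V$ is nonempty. Let $M=\{n : U_n\cap C\ne\emptyset\}$.

For $n\in M$, only finitely many $m$ satisfy $U_m\cap C=U_n\cap C$. Otherwise,
all members of $\cU[U_n\cap C]$ contain one infinite set. Then $\cU[U_n]$ has a
slalom, and so $U_n\sbst V$, which is false.

It follows that $\{U_n\cup V : n\in M\}$ is a large open cover of $X$. Let
$\cP_0,\cP_1,\dots$ be the nonempty pieces of a (weakly) groupable subcover. The
sets $E_j=\{n\in M : U_n\cup V\in\cP_j\}$ are finite and pairwise disjoint, so
$\cU[C]$ has a (weak) slalom by Lemma~\ref{slaloms}(1). Now apply
Lemma~\ref{slaloms}(2) or (3).
\end{proof}

Consequently, \gp{} and \wgp{} pass to continuous images (take preimages of the
open sets) and to closed subspaces (add the complement of the subspace to each
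open set).

Call a map $x\mapsto F_x$ from $X$ to $\NN$ \emph{admissible} if each $F_x$ is
nondecreasing, $F_x(n)>n$ for all $n$, and all sets $\{x : F_x(n)\le k\}$ are
open. Write $[f\le g]=\{n : f(n)\le g(n)\}$. The next lemma is standard. Its
last assertion is noted in \cite{Ts,TZ}.

\begin{lem}\label{admissible}
A Lindel\"of space $X$ is Hurewicz (respectively, Scheepers, Menger) if, and
only if, for each admissible $F$ there is $g\in\NN$ such that the sets
$[F_x\le g]$, $x\in X$, are cofinite (respectively, form a centered family, are
infinite). Every Menger space with \gp{} is Hurewicz.
\end{lem}

\begin{proof}
For an admissible $F$ and each $n$, the sets $\{x : F_x(n)\le k\}$, $k\in\N$,
form an increasing open cover. Conversely, given open covers
$\{U^n_l : l\in\N\}$, let $F_x(n)$ be the least $k>n$ with
$x\in\bigcap_{i\le n}\bigcup_{l\le k}U^i_l$. This map is admissible, and the
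equivalences follow.

If all sets $[F_x\le g]$ are infinite, then the sets $\{x : F_x(n)\le g(n)\}$
form a large sequence. A slalom for it gives
$F_x(j)\le\max\{g(n) : n<a_{j+1}\}$ for each $x$ and almost all $j$, since $j\le a_j$.
\end{proof}

In particular, a Lindel\"of space fails to be Menger exactly when some admissible
map has a dominating range, that is, a range cofinal in $\NN$ under eventual
dominance $\le^*$.

\section{The main theorem}

A compact Hausdorff space that is not scattered maps continuously onto $[0,1]$.
A scattered one is zero-dimensional, and all its metrizable continuous images
are countable \cite{PS}.

\begin{thm}\label{main}
Let $X$ be any topological space, and let $K$ be a compact Hausdorff space that is not scattered.
\begin{enumerate}
\item $X$ is Hurewicz if, and only if, $X\x K$ satisfies \gp.
\item $X$ is Scheepers if, and only if, $X\x K$ satisfies \wgp.
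\end{enumerate}
\end{thm}

\begin{proof}
We prove the two statements together.

$(\Rightarrow)$ This direction is essentially known \cite{KS,BKS,TZ}, and holds
for every compact $K$. The space $X\x K$ is Lindel\"of. Given a large sequence
$\cW=(W_m)$ on it, let $F_x(n)$ be the least $k>n$ with
\[
\{x\}\x K\sbst\bigcup_{n\le m<k}W_m .
\]
By compactness, $F$ is well defined and admissible. Take $g$ as in
Lemma~\ref{admissible}, with $g(n)>n$ for all $n$. If $n\in[F_x\le g]$, then
$E_n=[n,g(n))$ meets $\cW(x,t)$ for all $t\in K$. Apply Lemmas~\ref{slaloms}(1)
and~\ref{sequences}.

$(\Leftarrow)$ Some closed subset of $K$ maps onto the Cantor space $P(\N)$.
Thus $X\x P(\N)$ satisfies \gp{} (respectively, \wgp), and $X$ is Lindel\"of.
Let $F$ be an admissible map on $X$.

For $c\sbst\N$ and $k\in\N$, let $\ell(c,k)$ be the least $n\le k$ with
$c\cap[n,k)=\emptyset$. Define
\[
W_k=\{(x,c)\in X\x P(\N) : k\in c\ \text{ or }\ F_x(\ell(c,k))\le k\}.
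\]
Since $\ell(c,k)$ depends only on $c\cap[0,k)$, the set $W_k$ is open. If $c$ is
infinite, then so is $\cW(x,c)\supseteq c$. If $c$ is finite, then $\ell(c,k)$ is
eventually constant, and $\cW(x,c)$ is cofinite. Thus $\cW=(W_k)$ is a large sequence.

Let the intervals $I_j=[a_j,a_{j+1})$ form a slalom (respectively, a weak slalom)
for $\cW[X\x P(\N)]$. We test it on two points of the Cantor space:
\[
c_0=\bigcup_{j\text{ odd}}I_j,\qquad c_1=\bigcup_{j\text{ even}}I_j .
\]
Fix $j$, and let $i\in\{0,1\}$ have the parity of $j$. The set $c_i$ misses
$I_j$, and contains $a_j-1$ if $j>0$. Hence $\ell(c_i,k)=a_j$ for all $k\in I_j$.
So if $\cW(x,c_i)$ meets $I_j$, then $F_x(j)\le F_x(a_j)<a_{j+1}$. For
$g(j)=a_{j+1}$ and every $x\in X$, we obtain
\[
[F_x\le g]\supseteq\{j : I_j\text{ meets both }\cW(x,c_0)\text{ and }\cW(x,c_1)\}.
\]
The sets on the right are cofinite (respectively, form a centered family).
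Lemma~\ref{admissible} completes the proof.
\end{proof}

Together with the example in the next section, the following proposition shows
that no scattered $K$ can be used in Theorem~\ref{main}.

\begin{prop}
If $X$ satisfies \gp{} and $K$ is a scattered compact Hausdorff space, then $X\x K$ satisfies \gp.
\end{prop}

\begin{proof}
The space $X\x K$ is Lindel\"of. Let $\cW$ be a large sequence on it. For each
$j$, cover $X\x K$ by countably many open rectangles with clopen second side,
each contained in some $W_n$ with $n\ge j$. Let $W_n'$ be the union of all chosen
rectangles contained in $W_n$. Then $\cW'=(W_n')$ is a large sequence.

The characteristic functions of the chosen clopen sets map $K$ continuously into
the Cantor space, and the image is countable. Hence there is a countable
$K_0\sbst K$ with $\cW'[X\x K]=\bigcup_{t\in K_0}\cW'[X\x\{t\}]$. This family has
a slalom, by Lemmas~\ref{sequences} and~\ref{slaloms}(2), and therefore so does
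$\cW[X\x K]$.
\end{proof}

\section{A Hausdorff counterexample}

A space is \emph{semiregular} if its regular open sets form a base.

\begin{thm}\label{hausdorff}
There is a second countable semiregular Hausdorff space that satisfies \gp{} and is not Menger.
\end{thm}

The $T_1$ example of \cite{TZ} rests on Sakai's theorem that open
$\omega$-covers of the Baire space are groupable \cite{Sakai}, which Zdomskyy
\cite{Zd} derived from the meagerness of analytic filters. That argument needs
open sets with many intersections. We use it in an auxiliary space that is far
from Hausdorff, and then extract a Hausdorff subspace by a Bernstein-type
construction.

Let $P=\NN$ be the Baire space, and let $\Fin(P)$ be the set of its nonempty
finite subsets. Give $\Fin(P)$ the upper Vietoris topology, whose basic open sets are
\[
\langle O\rangle=\{A\in\Fin(P) : A\sbst O\},\qquad O\sbst P\text{ open}.
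\]
Finite unions $O$ of basic clopen sets suffice, so this space is second
countable. For each sequence $\cU$ of open subsets of $\Fin(P)$,
\begin{equation}\label{mono}
A\sbst B\quad\text{implies}\quad\cU(A)\supseteq\cU(B).
\end{equation}

\begin{lem}\label{dichotomy}
For each sequence $\cU$ of open subsets of $\Fin(P)$, at least one of the following holds.
\begin{enumerate}
\item[(a)] There are $\fc$ pairwise disjoint sets $A\in\Fin(P)$ with $\cU(A)$ finite.
\item[(b)] There is a countable $C\sbst P$ such that $\{\cU(A) : A\cap C=\emptyset\}$ has a slalom.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\pi_n\colon P^n\to\Fin(P)$ that sends a tuple to its set of entries is
continuous. Hence $\cU\circ\pi_n\colon P^n\to P(\N)$ is Borel, and the sets
\[
Z_{n,k}=\{p\in P^n : \cU(\pi_n(p))\sbst[0,k)\}
\]
are closed. Call a set of tuples \emph{thin} if there is a countable $C\sbst P$
such that each of these tuples has an entry in $C$. Countable unions of thin sets are thin.

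Suppose that all $Z_{n,k}$ are thin, and let one countable set $C$ witness this.
Then $\cU(A)$ is infinite whenever $A\cap C=\emptyset$. By \eqref{mono}, the
family in (b) is centered. It is analytic, being the union of the Borel images of
the sets $(P\sm C)^n$. So (b) holds by Lemma~\ref{slaloms}(4).

Suppose that some $Z_{n,k}$ is not thin. Remove from it all its relatively open
thin subsets. Their union is thin, so what remains is a nonempty closed set $Z$
with no nonempty relatively open thin subset. In particular, $Z$ has no isolated
points. The relation
\[
R=\{(p,q)\in Z^2 : \pi_n(p)\cap\pi_n(q)\ne\emptyset\}
\]
is closed and its sections are thin, so it is nowhere dense in $Z^2$. By
Mycielski's theorem \cite[19.1]{Kechris}, a meager relation on a nonempty perfect
Polish space admits a Cantor set of pairwise unrelated points. This gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hausdorff}]
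Enumerate the sequences of open subsets of $\Fin(P)$ as $\cU^\alpha$, and the
elements of $P$ as $g_\alpha$, for $\alpha<\fc$. Fix a countable dense set $D\sbst P$.

We define $A_\alpha\in\Fin(P)$ by recursion. The set
$S_\alpha=D\cup\bigcup_{\beta<\alpha}A_\beta$ has fewer than $\fc$ elements. If
$\cU^\alpha$ satisfies (a), choose $B_\alpha\in\Fin(P)$ disjoint from $S_\alpha$
with $\cU^\alpha(B_\alpha)$ finite. Otherwise, let $B_\alpha=\emptyset$. Choose
$f_\alpha\in P\sm S_\alpha$ with $f_\alpha\ge g_\alpha$ pointwise, and set
$A_\alpha=B_\alpha\cup\{f_\alpha\}$. Let
\[
X=\{\{d\} : d\in D\}\cup\{A_\alpha : \alpha<\fc\}\sbst\Fin(P).
\]

The members of $X$ are pairwise disjoint finite sets, so $X$ is Hausdorff. Let
$O\sbst P$ be clopen and $A\in X\sm\langle O\rangle$. Every neighborhood of $A$
contains a point $\{d\}$ with $d\in D\sm O$, and such a point is not in the
closure of $\langle O\rangle$. Thus $\langle O\rangle\cap X$ is regular open in
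$X$, and $X$ is semiregular.

The map $F_A(n)=\max(\{n+1\}\cup\{f(i) : f\in A,\ i\le n\})$ is admissible, and
$F_{A_\alpha}\ge g_\alpha$ for all $\alpha$. Hence $X$ is not Menger.

Finally, each large sequence on $X$ is the restriction of some $\cU^\alpha$. This
$\cU^\alpha$ does not satisfy (a), since otherwise $\cU^\alpha(A_\alpha)$ would be
finite by \eqref{mono}. So it satisfies (b) for some countable $C$. Only
countably many members of $X$ meet $C$, as they are pairwise disjoint. By
Lemma~\ref{slaloms}(2), $\cU^\alpha[X]$ has a slalom. By Lemma~\ref{sequences},
$X$ satisfies \gp.
\end{proof}

\section{Submetrizable spaces}

A space is \emph{submetrizable} if it has a coarser metrizable topology. For
second countable spaces, this is the same as requiring that continuous
real-valued functions separate points.

\begin{thm}\label{submet}
\mbox{}
\begin{enumerate}
\item Under the Continuum Hypothesis, there is a second countable submetrizable
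space that satisfies \gp{} and is not Menger.
\item After adding $\aleph_2$ Cohen reals to a model of the Continuum Hypothesis,
every submetrizable space with \gp{} is Hurewicz.
\end{enumerate}
\end{thm}

The following lemma will also be used in the next section. Its argument is
familiar from the theory of $\omega^\omega$-bases; see \cite{Banakh}.

\begin{lem}\label{monotone}
Let $\varphi$ map $\NN$ to the infinite subsets of $\N$, with
$\varphi(f)\supseteq\varphi(g)$ whenever $f\le g$ pointwise. For $s\in\N^{<\N}$,
let $\varphi_s=\bigcap\{\varphi(g) : g\text{ extends }s\}$. Then for each $f$
there is $n$ such that the subset $\varphi_{f\rest n}$ of $\varphi(f)$ is
infinite. In particular, the range of $\varphi$ has a slalom.
\end{lem}

\begin{proof}
Otherwise, choose $m_0<m_1<\cdots$ with $\varphi_{f\rest n}\sbst[0,m_n)$. For
$m\in[m_n,m_{n+1})$, choose $g_m$ extending $f\rest n$ with
$m\notin\varphi(g_m)$. The functions $g_m$ converge to $f$, so they have a
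pointwise upper bound $h$. Then $\varphi(h)\sbst[0,m_0)$, a contradiction. The
last assertion follows from Lemma~\ref{slaloms}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{submet}(1)]
Give $P(\N)\x\NN$ the second countable topology with basic open sets
\[
O\x\{f : f(i)\le s(i)\text{ for all }i<|s|\},
\]
where $O$ is open in the Cantor space $P(\N)$ and $s\in\N^{<\N}$. It is coarser
than the usual topology. For a sequence $\cU$ of open sets, $\cU(p,f)$ shrinks as
$f$ grows, and the set
\[
B(\cU)=\{p : \cU(p,f)\text{ is finite for some }f\}
\]
is analytic, hence measurable for the usual product measure on $P(\N)$.

We claim that if $B(\cU)$ is null, then there is a conull set $G(\cU)$ such that
$\cU[G(\cU)\x\NN]$ has a slalom. Let
$\varphi_s(p)=\bigcap\{\cU(p,f) : f\text{ extends }s\}$. The sets
$\{p : m\in\varphi_s(p)\}$ are coanalytic, hence measurable. Enumerate
$\N^{<\N}$, and choose $a_{j+1}>a_j$ so large that, for each of the first $j$
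sequences $s$, the set
\[
\{p : \varphi_s(p)\text{ is infinite and misses }[a_j,a_{j+1})\}
\]
has measure less than $2^{-j}$. By the Borel--Cantelli lemma, for all $p$ outside
a null set, each infinite $\varphi_s(p)$ meets almost all of these intervals. For
$p\notin B(\cU)$, each $\cU(p,f)$ contains an infinite $\varphi_s(p)$ by
Lemma~\ref{monotone}. This proves the claim.

Enumerate the sequences of open sets as $\cU^\alpha$, and $\NN$ as $g_\alpha$, for
$\alpha<\omega_1$. At step $\alpha$, choose $p_\alpha$, distinct from the earlier
points, in every $G(\cU^\beta)$ with $\beta\le\alpha$ and $B(\cU^\beta)$ null. If
$B(\cU^\alpha)$ is not null, require also that $p_\alpha\in B(\cU^\alpha)$, and
choose $f_\alpha\ge g_\alpha$ with $\cU^\alpha(p_\alpha,f_\alpha)$ finite.
Otherwise, let $f_\alpha=g_\alpha$.

Let $X=\{(p_\alpha,f_\alpha) : \alpha<\omega_1\}$. The first projection is
continuous and injective on $X$, so $X$ is submetrizable. The admissible map
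$F_{(p,f)}(n)=\max\{n+1,f(0),\dots,f(n)\}$ has a dominating range, so $X$ is not
Menger. If $\cU^\alpha$ restricts to a large sequence on $X$, then
$B(\cU^\alpha)$ is null, and all but countably many points of $X$ lie in
$G(\cU^\alpha)\x\NN$. Thus $\cU^\alpha[X]$ has a slalom, and $X$ satisfies \gp.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{submet}(2)]
Let $V$ be the ground model, and let $r=(r_\alpha)_{\alpha<\omega_2}$ be the
generic sequence of Cohen reals in $\NN$. Each real lies in $V[r\rest S]$ for
some countable $S$. In particular, each function dominates only countably many $r_\alpha$.

Suppose that $X$ is submetrizable, satisfies \gp, and is not Hurewicz. By
Lemma~\ref{admissible}, there is an admissible $F$ with a dominating range. The
coarser metrizable topology is Lindel\"of, so there is a continuous injection $e$
of $X$ into the Hilbert cube $(H,d)$. Choose $x_\alpha\in X$ with
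$r_\alpha\le^*F_{x_\alpha}$. The map $\alpha\mapsto x_\alpha$ is countable-to-one.

We apply the usual isomorphism of names argument. In $V$, there is a sequence of
countable sets $S_\alpha\ni\alpha$ and codes of Borel maps $b_\alpha$ such that
$(e(x_\alpha),F_{x_\alpha})=b_\alpha(r\rest S_\alpha)$. By the Continuum
Hypothesis in $V$, there is a set $I\in V$ of size $\aleph_2$ such that the sets
$S_\alpha$, $\alpha\in I$, form a $\Delta$-system with a root $R$ disjoint from
$I$, and the maps $b_\alpha$, $\alpha\in I$, agree up to bijections between the
sets $S_\alpha$ that fix $R$ pointwise. Let $V'=V[r\rest R]$. Identifying the
spaces $(\NN)^{S_\alpha\sm R}$ with $\NN$ accordingly, we obtain Borel maps
$u\colon\NN\to H$ and $v\colon\NN\to\NN$ coded in $V'$, and mutually generic
Cohen reals $z_\alpha$ over $V'$, such that
\[
e(x_\alpha)=u(z_\alpha),\qquad F_{x_\alpha}=v(z_\alpha)\qquad(\alpha\in I).
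\]
Fix a dense $G_\delta$ set $D$, coded in $V'$, on which $u$ and $v$ are
continuous. All $z_\alpha$ lie in $D$, and each nonempty open $O\sbst D$ contains
$z_\alpha$ for $\aleph_2$ many $\alpha$. Consequently:
\begin{enumerate}
\item[(i)] $u[O]$ is infinite.
\item[(ii)] For some $n$, the set $\{v(z)(n) : z\in O\}$ is unbounded. Otherwise, one
function would dominate $\aleph_2$ many $r_\alpha$.
\end{enumerate}

Let $O_0,O_1,\dots$ be a base of nonempty open subsets of $D$. We choose distinct
points $q_i\in H$ and numbers $n_i$ such that the open sets
\[
O_{i,m}=\{z\in O_i : d(u(z),q_i)<1/m,\ v(z)(n_i)\ge m\}\qquad(m\ge1)
\]
are all nonempty. Given $q_j$ for $j<i$, use (i) to find a nonempty open
$O\sbst O_i$ such that the closure of $u[O]$ omits these points. By (ii), there
are $n_i$ and points $w_k\in O$ with $v(w_k)(n_i)\to\infty$. Let $q_i$ be a
cluster point of the sequence $u(w_k)$.

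Choose $1\le N_0<N_1<\cdots$ with $d(q_i,q_j)>2/N_i$ for $j<i$, and define
\begin{align*}
C_{i,m}&=\{x\in X : d(e(x),q_i)\le1/m,\ F_x(n_i)\ge m\},\\
U_m&=X\sm\bigcup\{C_{i,m} : N_i<m\}.
\end{align*}
For each $i$, the sets $C_{i,m}$ are closed, decrease with $m$, and have empty
intersection. The sets $U_m$ are open. If $x\in C_{i,N_i}$, then
$x\notin C_{j,N_i}$ for $j<i$, and so $x\in U_{N_i}$. If $x\in C_{i,N_i}$ for only
finitely many $i$, then $x\in U_m$ for almost all $m$. Thus $\cU=(U_m)$ is a large sequence.

Let $[a_j,a_{j+1})$, $j\in\N$, be any interval partition. For each $k$, the set
\[
D_k=\bigcup\{O_{i,a_{j+1}} : i\in\N,\ j\ge k,\ a_j>N_i\}
\]
is open and dense in $D$. The sequence of these sets is coded by a real, so some
$z_\alpha$ lies in all of them. If $z_\alpha\in O_{i,a_{j+1}}$ and $a_j>N_i$, then
$x_\alpha\in C_{i,m}$, and hence $x_\alpha\notin U_m$, for all
$m\in[a_j,a_{j+1})$. So $\cU(x_\alpha)$ misses infinitely many of the intervals.
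Thus $\cU[X]$ has no slalom, contrary to Lemma~\ref{sequences}.
\end{proof}

\section{The Scheepers property for sets of reals}

For the Hurewicz property, the compact factor is unnecessary for sets of reals.
We now show that this cannot be proved for the Scheepers property.

Recall that $\covM=\fc$ means that fewer than $\fc$ meager sets cannot cover a
nonempty perfect Polish space. \emph{Near coherence of filters} (NCF) states that
for any two proper filters on $\N$ containing the cofinite sets, there is a
partition of $\N$ into finite sets such that, for each member of the first filter
and each member of the second, infinitely many pieces meet both. NCF is
consistent \cite{BS}. To our knowledge, the second part of the next theorem is due
to Zdomskyy (see \cite[\S7]{TsOP}); we include a proof.

\begin{thm}\label{scheepers}
\mbox{}
\begin{enumerate}
\item If $\covM=\fc$, then there is a dominating subspace of the Baire space that
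satisfies \wgp. It is not Menger, and thus not Scheepers.
\item Under NCF, a separable zero-dimensional metrizable space satisfies \wgp{}
if, and only if, it is Scheepers.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $s\in\N^{<\N}$ and $g\in\NN$, let
\[
T(s,g)=\{f\in\NN : f\text{ extends }s,\text{ and }f(n)\ge g(n)\text{ for all }n\ge|s|\}.
\]
This is a closed copy of the Baire space, and its nonempty basic open subsets have
the form $T(t,g)$. For a sequence $\cU$ of open subsets of $\NN$, let
\[
\cU_{s,g}=\{m : U_m\cap T(s,g)\ne\emptyset\}.
\]
Call $\cU$ \emph{persistent} if all these sets are infinite. For fixed $s$, the
set $\cU_{s,g}$ shrinks as $g$ grows. By Lemmas~\ref{monotone}
and~\ref{slaloms}(2), if $\cU$ is persistent, then the family of all sets
$\cU_{s,g}$ has a slalom.

Enumerate the sequences of open sets as $\cU^\alpha$, and $\NN$ as $g_\alpha$, for
$\alpha<\fc$. We choose points $x_\alpha$ by recursion. Call $\beta$ \emph{active}
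if $\cU^\beta$ is persistent and $\cU^\beta(x_\gamma)$ is infinite for all
$\gamma<\beta$. For each active $\beta$ we choose, at step $\beta$, an interval
partition $\Pi_\beta$, and we maintain:
\begin{enumerate}
\item[(A)] $\Pi_\beta$ is a slalom for the family of all sets $\cU^\beta_{s,g}$.
\item[(B)] $\Pi_\beta$ is a weak slalom for the family of all sets
$\cU^\beta(x_\gamma)$, with $x_\gamma$ already chosen.
\end{enumerate}
Condition (B) concerns finite subfamilies, so it is preserved at limit steps.

At step $\alpha$, if $\alpha$ is active, start with a partition satisfying (A).
Its coarsenings correspond to the infinite sets of its positive endpoints. For
each finite $Z\sbst\alpha$, comeagerly many coarsenings have infinitely many
intervals that meet all $\cU^\alpha(x_\gamma)$, $\gamma\in Z$. There are fewer
than $\fc$ such $Z$, so some coarsening $\Pi_\alpha$ satisfies (A) and (B).

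Next, if $\cU^\alpha$ is not persistent, choose $s$ and $g\ge g_\alpha$ with
$\cU^\alpha_{s,g}$ finite. Otherwise, let $s$ be empty and $g=g_\alpha$. For
active $\beta\le\alpha$ and finite $Z\sbst\alpha$, let $\mathcal B(\beta,Z)$ be the
set of intervals of $\Pi_\beta$ that meet all $\cU^\beta(x_\gamma)$,
$\gamma\in Z$. It is infinite by (B). By (A), each $\cU^\beta_{t,g}$ meets almost
all of its members. Hence, for each $k$, the set
\[
\{f\in T(s,g) : \cU^\beta(f)\text{ meets some }J\in\mathcal B(\beta,Z)\text{ with }\min J\ge k\}
\]
is open and dense in $T(s,g)$. Choose $x_\alpha$ in all of these fewer than $\fc$
sets. This preserves (B).

The set $X=\{x_\alpha : \alpha<\fc\}$ is dominating, since $g_\alpha\le^*x_\alpha$.
Each large sequence on $X$ is the restriction of some $\cU^\alpha$. This sequence
is persistent, as otherwise $\cU^\alpha(x_\alpha)\sbst\cU^\alpha_{s,g}$ would be
finite for the $s,g$ of step $\alpha$. So $\alpha$ is active, and $\Pi_\alpha$ is
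a weak slalom for $\cU^\alpha[X]$. By Lemma~\ref{sequences}, $X$ satisfies \wgp.

(2) Scheepers spaces satisfy \wgp{} by Theorem~\ref{main}. Assume that $X$
satisfies \wgp, and let $F$ be admissible. By refining the covers
$\{\{x : F_x(n)\le k\} : k\in\N\}$ to clopen partitions and enlarging $F$, we may
assume that $F$ is continuous. Let $b_0(x)=0$ and $b_{i+1}(x)=F_x(b_i(x))$. For
$\epsilon\in\{0,1\}$, let $y_\epsilon(x)=\{b_{2i+\epsilon}(x) : i\in\N\}$. The sets
$\{x : n\in y_\epsilon(x)\}$ form a large sequence, so
$Y_\epsilon=\{y_\epsilon(x) : x\in X\}$ has a weak slalom $\Pi_\epsilon$.

For each $\epsilon$, the sets $\bigcup\{J\in\Pi_\epsilon : J\cap y\ne\emptyset\}$,
$y\in Y_\epsilon$, and the cofinite sets generate a proper filter. Apply NCF to
these two filters. Let $E_k$ be the union of all intervals of $\Pi_0$ and $\Pi_1$
that meet the $k$th piece of the resulting partition. For each finite
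$Z\sbst Y_0\cup Y_1$, infinitely many $E_k$ meet all members of $Z$. By
Lemma~\ref{slaloms}(1), $Y_0\cup Y_1$ has a weak slalom $[a_j,a_{j+1})$, $j\in\N$.

If $[a_j,a_{j+1})$ meets both $y_0(x)$ and $y_1(x)$, then it contains $b_i(x)$ and
$b_{i+1}(x)$ for some $i$, and
\[
F_x(j)\le F_x(b_i(x))=b_{i+1}(x)<a_{j+1}.
\]
So for $g(j)=a_{j+1}$, the sets $[F_x\le g]$ form a centered family.
\end{proof}

\begin{rem}
Theorem~\ref{hausdorff} needs no extra axioms, whereas by
Theorem~\ref{submet}(2) a submetrizable example does. We do not know whether there
is, in ZFC, a non-Hurewicz space with \gp{} in which distinct points have disjoint
closed neighborhoods.
\end{rem}

\end{document}
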